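\documentclass[11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\sF}{\mathscr F}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\oa}{\mathsf a}
\newcommand{\on}{\mathsf n}
\newcommand{\oH}{\mathsf H}
\newcommand{\oN}{\mathsf N}
\newcommand{\oO}{\mathsf O}
\newcommand{\oP}{\mathsf P}
\newcommand{\oQ}{\mathsf Q}
\newcommand{\oT}{\mathsf T}
\newcommand{\oW}{\mathsf W}
\newcommand{\E}{\mathrm e}
\newcommand{\I}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\epsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}

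\begin{document}

\title[The time-continuum limit, uniformly in the volume]{The Time-Continuum Limit of Functional Integrals for Lattice Bosons, Uniformly in the Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Discrete-time coherent-state integrals with a quartic action are known to converge to the partition function of bosons on a fixed finite lattice. This convergence is shown to be uniform in the volume. For every summable superstable pair interaction and for complex hopping, the free energy density at time step $\eps$ differs from the exact one by at most $C\eps$, in the canonical and in the grand-canonical ensemble. The constant is uniform down to zero temperature, and no weak-coupling assumption is made. The order $\eps$ is optimal. For translation-invariant interactions $v\neq0$ of positive type, the hypothesis is optimal too: it amounts to $\hat v(0)>0$, and if $\hat v(0)=0$, the time-continuum and thermodynamic limits do not commute at low temperatures. A bound on the relative entropy extends the results to expectation values.
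\end{abstract}

\maketitle

\section{Introduction}

Coherent-state functional integrals are the usual starting point for field-theoretic studies of interacting bosons. They are given a meaning by cutting the Euclidean time interval $[0,\beta]$ into $\ell$ steps of length $\eps=\beta/\ell$, and the operator formulation is recovered as $\eps\to0$. Statistical mechanics also requires the limit of infinite volume. An analysis done at fixed $\eps$ in an arbitrarily large volume takes the two limits in the opposite order to the one in which the integral was derived. One therefore needs to know whether they can be exchanged. This is not obvious, since the integrand oscillates and the fields are unbounded.

Product formulas based on anti-Wick symbols go back to Berezin \cite{Berezin}; the effect of operator ordering on the discrete action is discussed in \cite{BU,Urbanski}. Balaban, Feldman, Kn\"orrer and Trubowitz proved integral representations for bosons on a finite set \cite{BFKT1}. They then controlled the time-continuum limit at weak coupling by a multiscale analysis \cite{BFKT2}, for a regularization different from the one studied here. Continuous-time loop representations, with infinite-volume results for small interactions, are treated in \cite{FKSS}. Optimal rates for the Lie--Trotter approximation of one-particle partition functions are given in \cite{YZ}.

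The work closest to this one is Salmhofer's \cite{S}. Its main theorem represents the canonical partition function on a torus $X$ as a limit of integrals with a time-local quartic action. The hopping matrix $\cE$ and the interaction $v$ are assumed to satisfy $\cE>0$ and $v\ge0$ as operators. In addition, $\E^{-\tau\cE}$ must have nonnegative entries, which excludes magnetic fields. The theorem concerns a fixed volume and a fixed particle number $N$. Its proof gives an error of order $\eps^{1/2}$, with a constant that contains $|X|^N$. An analysis of the infinite-volume limit by convergent expansions is announced there.

In this paper, I show that for the same integrals the error in the free energy density is $O(\eps)$, uniformly in the volume and down to zero temperature. No positivity of the hopping is needed, and the interaction can be any summable superstable one, of any strength. The bound therefore also holds at phase transitions. The rate $\eps$ cannot be improved. Within the class of interactions considered in \cite{S}, superstability cannot be dropped either: without it, the particles of the discretized model collapse into a droplet, and the two limits do not commute.

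The proof uses neither auxiliary fields nor expansions. The integral is a trace of a power of a positive transfer operator, so the field on a single time slice has a probability distribution. One bound on the free energy follows as in the Berezin--Lieb inequalities \cite{Berezin,Lieb}. An integration by parts reduces the opposite bound to an estimate for the eighth moment of the field, and this estimate is the main step. It is obtained by removing half of the particles from a box, at a rate that grows with their number, and using that this cannot lower the free energy. The idea is a discrete-time relative of the energy--entropy balance inequalities \cite[Section 5.3]{BR}. Moment bounds for superstable systems originate with Ruelle \cite{Ruelle}; for quantum systems see \cite{Park}, and for Bose--Hubbard models at high temperature and in the ground state see \cite{TKG} and \cite{KK}. Those results concern exact Gibbs or ground states, whereas the bound needed here is for the discretized model.

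\section{Lattice Bosons and Discretized Actions}

\subsection{Kinematics}
Let $X=\bZ^d/L\bZ^d$. For functions on $X$, let $(f|g)=\sum_xf_xg_x$. For $a\in\bC^X$, $\|a\|$ is the Euclidean norm, $\|a\|_p$ the $\ell^p$ norm, and $|a|^2$ the function $x\mapsto|a_x|^2$. For a matrix $A$, let $\|A\|_*$ be the largest $\ell^1$ norm of a row or column. This norm is submultiplicative and dominates the operator norm.

The bosonic Fock space over $\bC^X$ is $\sF=\bigoplus_N\sF_N$, with
\begin{equation}\label{dim}
\dim\sF_N=\tbinom{N+|X|-1}{N}\le2^{N+|X|}.
\end{equation}
The projections onto $\sF_N$ and $\bigoplus_{n\le N}\sF_n$ are $\oP_N$ and $\oP_{\le N}$. The operators $\oa_x,\oa^\dagger_x$ obey the canonical commutation relations, $\on_x=\oa^\dagger_x\oa_x$, and $\oN=\sum_x\on_x$. The operator $\Gamma(A)$ acts on $\sF_N$ as $A^{\otimes N}$. The von Neumann entropy is denoted by $S(\sigma)$ and the relative entropy by $S(\sigma'|\sigma)$.

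\subsection{Hamiltonians and ensembles}
For a hermitian matrix $\cE$ and a real symmetric matrix $v$, let
\[
\oH=(\oa^\dagger|\cE\oa)+\tfrac12(\on|v\on).
\]
Call $v$ \emph{superstable} with constant $\kappa>0$ if
\begin{equation}\label{super}
(\rho|v\rho)\ge\kappa\|\rho\|^2\qquad\text{for all }\rho\in[0,\infty)^X,
\end{equation}
and \emph{stable} if this holds with $\kappa=0$. The canonical and grand-canonical partition functions are
\[
Z_c=\Tr\oP_N\E^{-\beta\oH},\qquad Z_g=\Tr\E^{-\beta\oH}.
\]
The chemical potential is included in $\cE$ and may have any real value.

\subsection{Actions}
Split $\cE=\cE_1+\cE_2$ into hermitian parts. The first is placed on the links between time slices, the second on the slices. For each $\eps$ let $K$ be a hermitian matrix, and assume
\begin{equation}\label{Kcond}
\|\cE_1\|_*\le M,\qquad\|\cE_2\|_*\le M,\qquad\|K-1+\eps\cE_1\|_*\le M\eps^2 .
\end{equation}
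The standard choices are $K=\E^{-\eps\cE_1}$ and $K=1-\eps\cE_1$. The step $\eps=\beta/\ell$ is always so small that $\|K-1\|_*\le\frac12$. Set
\begin{equation}\label{Udef}
U(a)=\tfrac12\bigl(|a|^2-1\,\big|\,v(|a|^2-1)\bigr)-\tfrac12\sum_xv_{xx}|a_x|^2+(\bar a|\cE_2a)-\tr\cE_2
\end{equation}
and $\dd a=\prod_x\pi^{-1}\dd^2a_x$. The canonical integral is
\begin{equation}\label{Zc}
\begin{split}
\fZ_c&=\int\prod_{j=0}^{\ell}\dd a_j\;\E^{-\cS(a)}\,\frac{(\bar a_\ell|a_0)^N}{N!},\\
\cS(a)&=\sum_{j=0}^{\ell}\bigl[\|a_j\|^2+\eps U(a_j)\bigr]-\sum_{j=0}^{\ell-1}(\bar a_j|Ka_{j+1}).
\end{split}
\end{equation}
The grand-canonical integral is periodic in time, with $a_{\ell+1}=a_1$:
\begin{equation}\label{Zg}
\fZ_g=\int\prod_{j=1}^{\ell}\dd a_j\;\exp\Bigl(-\sum_{j=1}^{\ell}\bigl[\|a_j\|^2+\eps U(a_j)-(\bar a_j|Ka_{j+1})\bigr]\Bigr).
\end{equation}
Both converge absolutely if $v$ is superstable, and also if $U$ is bounded below and $\|K\|<1$. In the remaining stable cases, \eqref{Zc} is defined by averaging first over the phases $a_j\mapsto\E^{\I\theta_j}a_j$. In either ensemble, the free energy densities are
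\[
f=-\frac{\ln Z}{\beta|X|},\qquad f_\ell=-\frac{\ln\fZ}{\beta|X|}.
\]

\section{Main Results}

Fix $d$, a summable function $J:\bZ^d\to[0,\infty)$, and positive numbers $M,\kappa,\beta_0,\rho_0$. The uniform results hold under the following hypothesis.

\medskip\noindent\textbf{(H)} \emph{The bounds \eqref{super} and \eqref{Kcond} hold, $\beta\ge\beta_0$, and
\[
|v_{xy}|\le\sum_{u\in\bZ^d:\;x+u\equiv y}J(u)\qquad\text{for all }x,y\in X.
\]
In the canonical ensemble, $N\le\rho_0|X|$.}

\medskip\noindent Under (H), the positive constants $C$ and $\eps_0$ depend only on $d,J,M,\kappa,\beta_0,\rho_0$. In particular they do not depend on $L$, $N$, $\beta$ or $\ell$.

\begin{theorem}\label{main}
{\rm(a)} Let $v$ be stable. For fixed $X$, $N$ and $\beta$, $\fZ_c=Z_c+O(1/\ell)$.

{\rm(b)} Assume {\rm(H)}. For all $\eps\le\eps_0$, in both ensembles, $\fZ>0$ and
\[
|f_\ell-f|\le C\eps .
\]
\end{theorem}

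Neither part assumes translation invariance, positivity of $\cE$, or a sign of its matrix elements. Part (a) is elementary once the transfer operator has been identified. Part (b) is the main result. It implies that the time-continuum limit commutes with the thermodynamic limit and with the limit $\beta\to\infty$.

To compare with \cite[Theorem 1]{S}, let $v_{xy}=v(x-y)$ and $\hat v(0)=\sum_xv(x)$, and let $Z_c^0$ be the partition function with hopping matrix $\cE^0$. Take $\cE_1=\cE^0$, $\cE_2=\frac12v(0)$ and $K=\E^{-\eps\cE^0}$. Then
\[
U(a)=\tfrac12\bigl(|a|^2\big|v|a|^2\bigr)-\hat v(0)\|a\|^2+\tfrac12|X|\bigl(\hat v(0)-v(0)\bigr)
\]
and $Z_c^0=\E^{\beta v(0)N/2}Z_c$. Taking the constant in $U$ out of the integral gives the representation of \cite{S}, with the same prefactors. The two variants of the kinetic term stated there correspond to $K=1-\eps\cE^0$, and to $\cE_1=0$, $K=1$, $\cE_2=\cE^0+\frac12v(0)$.

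The arXiv version of \cite{S} contains three slips at this point, which \eqref{Udef} corrects. The mass term is printed with the opposite sign, the factor $\frac12$ of the quartic term is missing, and the last variant needs an extra prefactor $\E^{\beta\tr\cE^0}$. The case $|X|=1$, $N=0$ serves as a check. There a term $ms+gs^2$ in the action, $s=|a|^2$, gives the limit $\E^{-\beta(m+2g)}$, which must equal one.

The next two theorems show that the rate and the hypothesis are sharp.

\begin{theorem}\label{rate}
Assume {\rm(H)}, and let $K=\E^{-\eps\cE_1}$ and $\cE_2$ be diagonal. For $\eps\le\eps_0$ and all $L$,
\[
f-f_\ell\ge\frac{\kappa^2}{32}\,\eps\quad\text{(grand-canonical)},\qquad
f-f_\ell\ge\Bigl(\frac{\kappa^2}{32}-\frac C\beta\Bigr)\eps\quad\text{(canonical)}.
\]
\end{theorem}

The term $C/\beta$ accounts for the two ends of the time interval in \eqref{Zc}.

\begin{theorem}\label{dichotomy}
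Let $\cE_1$, $\cE_2$ and $v$ be the periodizations of fixed summable convolution kernels on $\bZ^d$, with $v\ne0$ and Fourier transform $\hat v\ge0$. Let \eqref{Kcond} hold with $M$ independent of $L$. Consider the canonical ensemble with $N=\lfloor\varrho|X|\rfloor$, $\varrho>0$.

{\rm(a)} If $\hat v(0)>0$, then $\sup_L|f_\ell-f|=O(\eps)$ for every $\beta$ and $\varrho$.

{\rm(b)} If $\hat v(0)=0$, then
\[
\liminf_{\ell\to\infty}\;\liminf_{L\to\infty}\;(f-f_\ell)\ge\tfrac12\varrho\,v(0)-\beta^{-1}(1+\varrho)\ln2 .
\]
Since $v(0)>0$, the two limits do not commute for large $\beta$.
\end{theorem}

For example, $\cE^0=1-\Delta$ and $v=-\Delta$ satisfy all hypotheses of \cite[Theorem 1]{S}, and they fall under (b).

The integrals are traces of powers of a positive operator $\oT$, defined in \eqref{Tdef} below. Let $\sigma_\ell$ and $\sigma$ be the density matrices proportional to $\oP\oT^\ell$ and $\oP\E^{-\beta\oH}$, where $\oP=\oP_N$ or $\oP=1$. Expectations in $\sigma_\ell$ are given by the integral \eqref{Zg} with an insertion on one link.

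\begin{theorem}\label{states}
Assume {\rm(H)} and $\eps\le\eps_0$. In both ensembles, $S(\sigma_\ell|\sigma)\le C\beta\eps|X|$. In the canonical ensemble, for every hermitian $\oO$ on $\sF_N$ and every $t>0$,
\begin{equation}\label{obs}
\langle\oO\rangle_{\oH+t\oO}-\frac{C\eps|X|}{t}\;\le\;\Tr\sigma_\ell\oO\;\le\;\langle\oO\rangle_{\oH-t\oO}+\frac{C\eps|X|}{t},
\end{equation}
where $\langle\cdot\rangle_{\oH'}$ is the canonical Gibbs state of $\oH'$.
\end{theorem}

Suppose that the free energy density of $\oH-t\oO$ has a thermodynamic limit which is differentiable at $t=0$. Then \eqref{obs} and concavity show that the two limits also commute for the expectation of $\oO/|X|$.

Theorem \ref{main}(a) is proven in Section \ref{integralsec}. Theorems \ref{main}(b) and \ref{states} are proven in Section \ref{limitsec}, using the moment bounds of Section \ref{momentsec}. Theorems \ref{rate} and \ref{dichotomy} are proven in Section \ref{sharpsec}.

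\section{Integral Formulas}\label{integralsec}

\subsection{Coherent states}
Let $\Omega$ be the vacuum and $\chi_a=\E^{-\|a\|^2/2}\E^{(a|\oa^\dagger)}\Omega$. The following facts are standard (see, e.g., \cite{BFKT1,S}):
\begin{gather}
\oa_x\chi_a=a_x\chi_a,\qquad|\langle\chi_a,\chi_b\rangle|^2=\E^{-\|a-b\|^2},\qquad\int\dd a\,|\chi_a\rangle\langle\chi_a|=1,\notag\\
\Gamma(A)\chi_a=\E^{(\|Aa\|^2-\|a\|^2)/2}\chi_{Aa},\qquad
\langle\chi_a,\oP_N\Gamma(A)\chi_b\rangle=\E^{-(\|a\|^2+\|b\|^2)/2}\,\frac{(\bar a|Ab)^N}{N!}.\label{coh}
\end{gather}
The \emph{Husimi measure} of a unit vector $\psi$ is the probability measure $|\langle\chi_a,\psi\rangle|^2\dd a$. The anti-Wick quantization of a function $F$ is
\[
\oQ(F)=\int\dd a\;F(a)\,|\chi_a\rangle\langle\chi_a| ,
\]
understood as a quadratic form on vectors with finitely many particles. The map $\oQ$ preserves positivity. If $F$ is gauge invariant, i.e.\ $F(\E^{\I\theta}a)=F(a)$, then $\oQ(F)$ preserves each $\sF_N$. On monomials, $\oQ(a^\gamma\bar a^\delta)=\oa^\gamma(\oa^\dagger)^\delta$. Hence $\oQ(|a_x|^2)=\on_x+1$ and $\oQ(|a_x|^4)=(\on_x+1)(\on_x+2)$, and
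\begin{equation}\label{QU}
\oQ(U)=(\oa^\dagger|\cE_2\oa)+\tfrac12(\on|v\on).
\end{equation}

\subsection{The transfer operator}
If $v$ is stable, then $U(a)\ge-c(\|a\|^2+|X|)$, where $c$ depends only on $M$ and $\|v\|_*$. For $c\eps<1$, the operators
\begin{equation}\label{Tdef}
\oW=\oQ(\E^{-\eps U}),\qquad\oT=\Gamma(K^{1/2})\,\oW\,\Gamma(K^{1/2})
\end{equation}
are therefore well defined and positive definite on each $\sF_N$.

\begin{lemma}\label{transfer}
If $v$ is stable and $c\eps<1$, then
\[
\fZ_c=\Tr\oP_N\oW(\Gamma(K)\oW)^\ell=\Tr\oP_N\Gamma(K)^{-1}\oT^{\ell+1}.
\]
If $v$ is superstable, then $\fZ_g=\sum_N\Tr\oP_N\oT^\ell$.
\end{lemma}

\begin{proof}
Expand each factor $\exp(\bar a_j|Ka_{j+1})$ and average over the phases $a_j\mapsto\E^{\I\theta_j}a_j$. In \eqref{Zc}, only the term of order $N$ survives in every factor. The remaining integral converges absolutely. By \eqref{coh}, each integration over an $a_j$ produces one factor $\oW$, which gives the first formula. In \eqref{Zg}, the quartic growth of $U$ permits termwise integration, and only terms of the same order in all factors survive.
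\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
The Husimi density of a unit vector in $\sF_N$ is at most $\|a\|^{2N}\E^{-\|a\|^2}/N!$. Moreover,
\[
|\E^{-\eps U}-1+\eps U|\le\tfrac12\eps^2U^2\,\E^{c\eps(\|a\|^2+|X|)}.
\]
Thus $\oW=1-\eps\oQ(U)+O(\eps^2)$ in norm on $\sF_N$. Also $\Gamma(K)=1-\eps(\oa^\dagger|\cE_1\oa)+O(\eps^2)$ there. By \eqref{QU}, $\Gamma(K)\oW=\E^{-\eps\oH}+O(\eps^2)$. A telescoping sum gives $\oW(\Gamma(K)\oW)^\ell=\E^{-\beta\oH}+O(\eps)$ on the finite-dimensional space $\sF_N$.
\end{proof}

\subsection{The symbol of the transfer operator}
From here to the end of Section \ref{limitsec}, (H) is assumed and $\eps\le\eps_0$. The constant $C$ may change from line to line, and $\eps_0$ is decreased finitely many times.

For a kernel $g$ on $X^n$, let
\[
\|g\|_*=\max_{i}\;\max_{x\in X}\sum_{x_1,\dots,x_n:\;x_i=x}|g(x_1,\dots,x_n)|.
\]
For a polynomial $p$ in $a$ and $\bar a$, write $p=\cO_k(t)$ if $p$ is the sum of a constant of modulus at most $Ct|X|$ and of at most $C$ terms
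\[
\sum_{x_1,\dots,x_n}g(x_1,\dots,x_n)\,a^\#_{x_1}\cdots a^\#_{x_n},\qquad1\le n\le k,\quad\|g\|_*\le Ct .
\]
Here each $a^\#$ is $a$ or $\bar a$. By the inequality between geometric and arithmetic means,
\begin{equation}\label{mk}
p=\cO_k(t)\quad\Longrightarrow\quad|p|\le Ct\,m_k,\qquad\text{where }m_k(a)=\sum_x(1+|a_x|^k).
\end{equation}
The other properties of this notation that are needed are in Lemma \ref{kernels} in Appendix \ref{kernelapp}. Let
\[
V(\rho)=\tfrac12(\rho|v\rho),\qquad h_0(a)=U(a)+(\bar a|\cE_1a)-\tr\cE_1 .
\]
Then $\oQ(h_0)=\oH$ and $h_0=V(|a|^2)+\cO_2(1)$.

\begin{lemma}\label{symbol}
$\oT=\oQ(\E^{-\eps h})$, where $h$ is a real gauge-invariant polynomial with $h=h_0+\cO_4(\eps)$. Moreover,
\begin{equation}\label{coercive}
h\ge\tfrac\kappa4m_4-C|X|,\qquad h_0\ge\tfrac\kappa4m_4-C|X| .
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{coh} with $A=K^{1/2}$ and take $K^{1/2}a$ as the new integration variable. This gives the formula with
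\[
h(a)=U(K^{-1/2}a)+\eps^{-1}\bigl(\bar a\big|(K^{-1}-1)a\bigr)+\eps^{-1}\tr\ln K .
\]
By \eqref{Kcond} and power series expansion, the matrices $K^{-1/2}-1$, $\eps^{-1}(K^{-1}-1)-\cE_1$ and $\eps^{-1}\ln K+\cE_1$ have $*$-norm at most $C\eps$. Lemma \ref{kernels}(a) gives $h-h_0=\cO_4(\eps)$. The bounds \eqref{coercive} follow from $V(|a|^2)\ge\frac\kappa2\|a\|_4^4$ and \eqref{mk}.
\end{proof}

\subsection{Two probability measures}
Let $\oP$ be $\oP_N$ or $\oP_{\le N}$. Choose an orthonormal basis $(\psi_i)$ of its range that consists of common eigenvectors of $\oN$ and $\oT$, with $\oT\psi_i=\lambda_i\psi_i$. Set
\[
Y=\sum_i\lambda_i^\ell,\qquad w_i=\lambda_i^\ell/Y,\qquad\sigma_\ell=\oP\oT^\ell/Y .
\]
Let $\mu_i$ be the Husimi measure of $\psi_i$, and define
\[
\nu_i=\lambda_i^{-1}\E^{-\eps h}\mu_i,\qquad\mu=\sum_iw_i\mu_i,\qquad\nu=\sum_iw_i\nu_i .
\]
By Lemma \ref{symbol}, all of these are probability measures, and all their moments are finite. I write $\mu(p)$ for $\int p\,\dd\mu$, so that $\mu(p)=\Tr\sigma_\ell\oQ(p)$. Up to the substitution $a\mapsto K^{1/2}a$, $\nu$ is the distribution of the field on one time slice of the periodic integral with $\oP$ inserted. Let $\partial_x=\partial/\partial a_x$ and $\bar\partial_x=\partial/\partial\bar a_x$.

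\begin{lemma}\label{SD}
{\rm(a)} $\ln Y\le S(\sigma_\ell)-\beta\,\nu(h)$.

{\rm(b)} For every gauge-invariant polynomial $p$ of degree at most four,
\begin{equation}\label{SDeq}
\mu(p)-\nu(p)=\eps\,\nu\Bigl(\sum_x\partial_xp\,\bar\partial_xh+\frac12\sum_{x,y}\partial_x\partial_yp\,\bigl[\eps\,\bar\partial_xh\,\bar\partial_yh-\bar\partial_x\bar\partial_yh\bigr]\Bigr).
\end{equation}
If also $p=\cO_4(1)$, then
\begin{equation}\label{SDbound}
|\mu(p)-\nu(p)|\le C\eps\,\nu(m_6+\eps m_8).
\end{equation}
\end{lemma}

\begin{proof}
(a) Since $\nu_i(\E^{\eps h})=\lambda_i^{-1}$, Jensen's inequality gives $\ln\lambda_i\le-\eps\nu_i(h)$. Insert this in $\ln Y=S(\sigma_\ell)+\ell\sum_iw_i\ln\lambda_i$.

(b) The function $\E^{\|a\|^2/2}\langle\chi_a,\psi_i\rangle$ is a polynomial in $\bar a$. In this representation $\oa_x^\dagger$ acts as multiplication by $\bar a_x$, and $\oa_x$ as $\bar\partial_x$. The complex conjugate polynomial is annihilated by $\bar\partial_x$. With $F=\E^{-\eps h}$, integration by parts therefore gives
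\[
\bigl\langle\psi_i,\oQ(F)\,\oa^\gamma(\oa^\dagger)^\delta\psi_i\bigr\rangle=\mu_i\bigl(\bar a^\delta(a-\bar\partial)^\gamma F\bigr).
\]
The polynomial $p$ has degree at most two in $a$, so
\[
\lambda_i\mu_i(p)=\langle\psi_i,\oT\oQ(p)\psi_i\rangle
=\mu_i\Bigl(pF-\sum_x\partial_xp\,\bar\partial_xF+\frac12\sum_{x,y}\partial_x\partial_yp\,\bar\partial_x\bar\partial_yF\Bigr).
\]
Evaluate the derivatives of $F$, divide by $\lambda_i$ and average with the weights $w_i$. This is \eqref{SDeq}. The bound \eqref{SDbound} follows from Lemma \ref{kernels}(b) and \eqref{mk}.
\end{proof}

\section{Analysis 1: Moment Bounds}\label{momentsec}

By Lemma \ref{SD}, it remains to bound $\nu(m_8)$ by a constant times $|X|$. This is done first for $\oP_{\le N}$ and then for $\oP_N$.

\subsection{Removing particles from a box}
Let $B\subset X$, let $\xi\in\bC^B$ have the Gaussian distribution $\E^{-\|\xi\|^2}\dd\xi$, and let $\bE$ be the expectation over $\xi$. Define $a'\in\bC^X$ and $c\in\bC^B$ by
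\begin{equation}\label{split}
a'_x=\frac{a_x+\xi_x}{\sqrt2},\quad c_x=\frac{a_x-\xi_x}{\sqrt2}\quad(x\in B),\qquad a'_x=a_x\quad(x\notin B).
\end{equation}
The map $(a,\xi)\mapsto(a',c)$ is unitary. It describes a beam splitter that sends half of the particles in $B$ to an auxiliary system. Let $r(c)=\sum_{x\in B}|c_x|^4$, and let $a_B$ be the restriction of $a$ to $B$.

\begin{lemma}\label{balance}
For $\oP=\oP_{\le N}$,
\[
\nu\Bigl(\bE\bigl[r(c)\,\E^{\eps(h(a)-h(a'))}\bigr]\Bigr)\le\mu\bigl(\bE\,r(c)\bigr)+\frac{2^{|B|}}{\ell}\,\mu\bigl(\bE\,r(a_B+\xi)\bigr).
\]
\end{lemma}

\begin{proof}
Let $\sF^B$ be the Fock space over $\bC^B$. Define the isometry $\cV:\sF\to\sF\otimes\sF^B$ by applying the second quantization of \eqref{split} to $\psi\otimes\Omega$. By \eqref{coh}, it has the following two properties.

First, the Husimi measure of $\cV\psi_i$ is the law of $(a',c)$ when $a$ has law $\mu_i$ and is independent of $\xi$. Second, $\cV\chi_a=\chi_b\otimes\chi_{b_B}$, where $b=a/\sqrt2$ on $B$ and $b=a$ elsewhere.

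Since $\cV$ conserves the total number of particles, $\cV\psi_i$ lies in the range of $\oP_{\le N}\otimes1$. Set
\[
\pi_{ij}=\int\dd c\;r(c)\,\bigl|\langle\psi_j\otimes\chi_c,\cV\psi_i\rangle\bigr|^2\ge0 .
\]
The first property gives
\begin{align*}
\sum_j\pi_{ij}&=\langle\cV\psi_i,(1\otimes\oQ(r))\cV\psi_i\rangle=\mu_i\bigl(\bE\,r(c)\bigr),\\
\sum_j\lambda_j\pi_{ij}&=\langle\cV\psi_i,(\oT\otimes\oQ(r))\cV\psi_i\rangle=\lambda_i\,\nu_i\Bigl(\bE\bigl[r(c)\,\E^{\eps(h(a)-h(a'))}\bigr]\Bigr).
\end{align*}
Bessel's inequality, the resolution of the identity and the second property give
\begin{align*}
\sum_i\pi_{ij}&\le\int\dd c\;r(c)\,\|\cV^*(\psi_j\otimes\chi_c)\|^2\\
&=\int\dd c\;r(c)\int\dd a\;|\langle\chi_b,\psi_j\rangle|^2\,\E^{-\|c-b_B\|^2}
=2^{|B|}\mu_j\bigl(\bE\,r(a_B+\xi)\bigr),
\end{align*}
where $\dd a=2^{|B|}\dd b$ was used. The left side of the asserted inequality equals $Y^{-1}\sum_{i,j}\lambda_i^{\ell-1}\lambda_j\pi_{ij}$. Now apply Young's inequality in the form $\lambda_i^{\ell-1}\lambda_j\le\lambda_i^\ell+\lambda_j^\ell/\ell$.
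\end{proof}

\subsection{The eighth moment}
Lemma \ref{balance} will be summed over all translates of a cube. The next lemma shows that, in this sum, the energy gained inside the cubes exceeds the interaction across their boundaries. Its proof is in Appendix \ref{boxapp}.

\begin{lemma}\label{boxes}
There is $R_0$, depending only on $d$, $J$ and $\kappa$, with the following property. Let $R=\min\{R_0,L\}$ and $B_z=z+\{0,\dots,R-1\}^d\subset X$. For $\rho\in[0,\infty)^X$, let $\rho^z$ equal $\rho/2$ on $B_z$ and $\rho$ elsewhere. Then
\[
\sum_{z\in X}\Bigl(\sum_{x\in B_z}\rho_x^2\Bigr)\bigl(V(\rho)-V(\rho^z)\bigr)\ge\frac\kappa4\sum_x\rho_x^4 .
\]
\end{lemma}

\begin{lemma}\label{eighth}
For $\oP=\oP_{\le N}$ and every $N\ge0$, $\nu(m_8)\le C|X|$.
\end{lemma}

\begin{proof}
Take $B=B_z$ in Lemma \ref{balance}, so that $r$, $a'$ and $c$ depend on $z$. Define
\[
G=\sum_z\bE\bigl[r(c)(h(a)-h(a'))\bigr],\qquad p_1=\sum_z\bE\,r(c),\qquad p_2=\sum_z\bE\,r(a_{B_z}+\xi).
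\]
Summing over $z$ and using $\E^y\ge1+y$ gives
\[
\eps\,\nu(G)\le\mu(p_1)-\nu(p_1)+2^{R^d}\ell^{-1}\mu(p_2).
\]
The polynomials $p_1$ and $p_2$ are gauge invariant and $\cO_4(1)$, and $\ell^{-1}\le\eps/\beta_0$. By \eqref{SDbound} and \eqref{mk},
\begin{equation}\label{Gupper}
\nu(G)\le C\,\nu(m_6+\eps m_8).
\end{equation}

For a lower bound, write $h=V(|a|^2)+\cO_2(1)+\cO_4(\eps)$ and apply Lemma \ref{kernels}(c) to each term. Let $\rho=|a|^2$. At $\xi=0$ one has $r(c)=\frac14\sum_{x\in B_z}\rho_x^2$ and $|a'|^2=\rho^z$. Hence
\[
G=\frac14\sum_z\Bigl(\sum_{x\in B_z}\rho_x^2\Bigr)\bigl(V(\rho)-V(\rho^z)\bigr)+\cO_7(1)+\cO_8(\eps).
\]
Lemma \ref{boxes} gives $G\ge\frac\kappa{16}m_8-Cm_7-C\eps m_8$. Together with \eqref{Gupper},
\[
\tfrac\kappa{16}\,\nu(m_8)\le C\,\nu(m_7)+C\eps\,\nu(m_8).
\]
For every $\delta>0$, $m_7\le\delta m_8+C_\delta|X|$. Since $\nu(m_8)$ is finite, the claim follows by choosing $\delta$ and $\eps_0$ small.
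\end{proof}

\subsection{The canonical ensemble}
The beam splitter changes the number of particles, so one more step is needed for $\oP_N$. For real $\alpha$, the \emph{shift}
\begin{equation}\label{shift}
(\cE_1,K)\longmapsto(\cE_1-\alpha,\ \E^{\eps\alpha}K)
\end{equation}
replaces $\oH$ by $\oH-\alpha\oN$ and $\oT$ by $\E^{\eps\alpha\oN}\oT$. It preserves (H), with a larger $M$ that depends on $\alpha$.

For $n\le\rho_0|X|$, let $e_n\in\sF_n$ be an occupation number basis vector with all occupations at most $\rho_0+1$. Then $\langle e_n,\oQ(m_4)e_n\rangle\le C|X|$, so
\begin{equation}\label{trial}
\langle e_n,\oQ(h)e_n\rangle\le C|X|,\qquad\langle e_n,\oH e_n\rangle\le C|X| .
\end{equation}

\begin{lemma}\label{canonical}
There is $\alpha$, depending only on the constants in {\rm(H)}, such that after the shift \eqref{shift}, $\nu(m_8)\le C|X|$ holds for $\oP=\oP_N$ and all $N\le\rho_0|X|$.
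\end{lemma}

\begin{proof}
First consider the unshifted model. Let $Y_n=\Tr\oP_n\oT^\ell$, and take $\oP=\oP_n$ with $n\le\rho_0|X|$. Jensen's inequality and \eqref{trial} give $Y_n\ge\langle e_n,\oT e_n\rangle^\ell\ge\E^{-C\beta|X|}$. By \eqref{dim}, $S(\sigma_\ell)\le C|X|$. Lemma \ref{SD}(a) then gives $\nu(h)\le C|X|$, and \eqref{coercive} gives $\nu(m_4)\le C|X|$.

Apply \eqref{SDeq} to $p=\|a\|^2$. Since $\mu(p)=n+|X|$ and $\sum_x\bar a_x\bar\partial_xh=\cO_4(1)$,
\begin{equation}\label{normlower}
\nu(\|a\|^2)\ge(1-C\eps)(n+|X|).
\end{equation}
Let $\psi'_j$ and $\lambda'_j$ be the eigenvectors and eigenvalues of $\oT$ on $\sF_{n+1}$, and set
\[
\pi_{ij}=\sum_x|\langle\psi_j',\oa_x^\dagger\psi_i\rangle|^2 .
\]
Then $\sum_j\pi_{ij}=n+|X|$ and $\sum_i\pi_{ij}=n+1\le n+|X|$. Also $\sum_x\oa_x\oT\oa_x^\dagger=\oQ(\|a\|^2\E^{-\eps h})$. By H\"older's inequality,
\[
Y_n\,\nu(\|a\|^2)=\sum_{i,j}\lambda_i^{\ell-1}\lambda'_j\pi_{ij}\le(n+|X|)\,Y_n^{1-1/\ell}\,Y_{n+1}^{1/\ell}.
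\]
With \eqref{normlower}, this gives $Y_{n+1}\ge(1-C\eps)^\ell Y_n\ge\E^{-C_1\beta}Y_n$, where $C_1$ depends only on the constants in (H).

Now shift by $\alpha=C_1+\beta_0^{-1}\ln2$. This multiplies $Y_n$ by $\E^{\beta\alpha n}$, so afterwards $Y_{n+1}\ge2Y_n$ for all $n<N$. The measure $\nu$ for $\oP_{\le N}$ is the convex combination of the measures for $\oP_0,\dots,\oP_N$ with weights proportional to $Y_0,\dots,Y_N$. The last weight is at least $\frac12$, so the claim follows from Lemma \ref{eighth}.
\end{proof}

\section{Analysis 2: Time-Continuum Limit}\label{limitsec}

Let $\oP=\oP_{\le N}$ with $N$ arbitrary, or $\oP=\oP_N$ with $N\le\rho_0|X|$. Set $Z(\beta)=\Tr\oP\E^{-\beta\oH}$ and $\sigma=\oP\E^{-\beta\oH}/Z(\beta)$. For all $\beta\ge\beta_0$,
\begin{equation}\label{energy}
|\Tr\sigma\oH|\le C|X| .
\end{equation}
Indeed, \eqref{coercive} implies $\oH\ge\oN-C|X|$. This gives the lower bound on $\Tr\sigma\oH$, and also $\ln Z(\beta/2)\le C\beta|X|$. By \eqref{trial}, with $n=0$ or $n=N$, $\ln Z(\beta)\ge-C\beta|X|$. Convexity of $\ln Z$ gives $\frac\beta2\Tr\sigma\oH\le\ln Z(\beta/2)-\ln Z(\beta)$, which is the upper bound.

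\begin{lemma}\label{compare}
For these $\oP$,
\[
-C\beta\eps|X|\;\le\;\ln\Tr\oP\oT^\ell-\ln Z(\beta)\;\le\;C\beta\eps|X|-S(\sigma_\ell|\sigma).
\]
\end{lemma}

\begin{proof}
For $\oP=\oP_N$, the shift \eqref{shift} changes neither the difference of the logarithms nor the two states. By Lemmas \ref{eighth} and \ref{canonical}, one may thus assume in both cases that $\nu(m_8)\le C|X|$. Lemma \ref{symbol} and \eqref{SDbound} give
\[
\nu(h)\ge\nu(h_0)-C\eps|X|\ge\mu(h_0)-C\eps|X|=\Tr\sigma_\ell\oH-C\eps|X| .
\]
The upper bound now follows from Lemma \ref{SD}(a) and the identity
\begin{equation}\label{relent}
S(\sigma_\ell)-\beta\Tr\sigma_\ell\oH=\ln Z(\beta)-S(\sigma_\ell|\sigma).
\end{equation}

For the lower bound, let $(\phi_k)$ be an orthonormal eigenbasis of $\oH$ in the range of $\oP$. Apply Jensen's inequality to the spectral measures of $\oT$, then to the Husimi measures, and finally to the Gibbs weights:
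\[
\Tr\oP\oT^\ell\ge\sum_k\langle\phi_k,\oT\phi_k\rangle^\ell\ge\sum_k\E^{-\beta\langle\phi_k,\oQ(h)\phi_k\rangle}\ge Z(\beta)\,\E^{-\beta\Tr\sigma\oQ(h-h_0)}.
\]
By Lemma \ref{symbol}, $h-h_0\le C\eps(h_0+C|X|)$. Hence \eqref{energy} gives $\Tr\sigma\oQ(h-h_0)\le C\eps|X|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
In the grand-canonical ensemble, take $\oP=\oP_{\le N}$ in Lemma \ref{compare}, let $N\to\infty$, and use Lemma \ref{transfer}.

In the canonical ensemble, $\E^{-C\eps N}\le\Gamma(K)^{-1}\le\E^{C\eps N}$ on $\sF_N$. By Lemma \ref{transfer} and \eqref{energy},
\begin{equation}\label{ends}
\bigl|\ln\fZ_c-\ln\Tr\oP_N\oT^{\ell+1}\bigr|\le C\eps|X|,\qquad|\ln Z(\beta+\eps)-\ln Z(\beta)|\le C\eps|X| .
\end{equation}
Now apply Lemma \ref{compare} with $\ell+1$ steps of length $\eps$, that is, at inverse temperature $\beta+\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{states}]
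The two inequalities of Lemma \ref{compare} together give $S(\sigma_\ell|\sigma)\le C\beta\eps|X|$. For $\oP=\oP_{\le N}$, both states converge in trace norm as $N\to\infty$. The relative entropy is lower semicontinuous, so the bound also holds for $\oP=1$.

The Gibbs variational principle for $\oH-t\oO$ and \eqref{relent} give
\[
\beta t\Tr\sigma_\ell\oO\le S(\sigma_\ell|\sigma)+\ln\Tr\oP_N\E^{-\beta(\oH-t\oO)}-\ln\Tr\oP_N\E^{-\beta\oH}.
\]
By convexity in $t$, the difference of the logarithms is at most $\beta t\langle\oO\rangle_{\oH-t\oO}$. This is the upper bound in \eqref{obs}. The lower bound follows on replacing $\oO$ by $-\oO$.
\end{proof}

\section{Sharpness of the Rate and of the Hypothesis}\label{sharpsec}

Both proofs use the following consequence of Jensen's inequality. For probability measures $\omega$ and $\omega'$,
\begin{equation}\label{gibbs}
\ln\omega(\E^{-\eps U})\ge-\eps\,\omega'(U)-S(\omega'|\omega).
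\end{equation}

\subsection{The rate}

\begin{proof}[Proof of Theorem \ref{rate}]
Since $\cE_2$ is diagonal, $U$ depends only on $\rho=|a|^2$. Hence $\oW$ and $\oQ(U)$ are diagonal in the occupation number basis. For a basis vector with occupations $n_x$, let $k_x=n_x+1$, and let $\omega_s$ be the probability measure on $[0,\infty)^X$ with density proportional to $\prod_x\rho_x^{k_xs-1}\E^{-s\rho_x}$. The corresponding eigenvalues of $\oW$ and $\oQ(U)$ are $\omega_1(\E^{-\eps U})$ and $\omega_1(U)$.

Under $\omega_s$, the $\rho_x$ are independent, with mean $k_x$ and variance $k_x/s$. By \eqref{super}, $v_{xx}\ge\kappa$. Thus, for $s=1+\delta$ and $0\le\delta\le1$,
\[
\omega_s(U)-\omega_1(U)=-\frac{\delta}{2(1+\delta)}\sum_xv_{xx}k_x\le-\frac{\kappa\delta}4|X| .
\]
On each site the measures form an exponential family in $s$. Its log-normalization $A(s)=\ln\int_0^\infty\rho^{ks-1}\E^{-s\rho}\dd\rho$ satisfies
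\[
A''(s)=k^2\sum_{n\ge0}(ks+n)^{-2}-\frac ks\le\frac1{s^2}.
\]
The relative entropy on one site is therefore $\int_1^{1+\delta}(s-1)A''(s)\,\dd s\le\delta^2/2$. With $\delta=\eps\kappa/4$, \eqref{gibbs} gives
\[
\oW\ge\E^{\kappa^2\eps^2|X|/32}\;\E^{-\eps\oQ(U)} .
\]

For hermitian matrices $A_1,A_2$ and integers $n\ge1$, the Golden--Thompson inequality holds in the form
\[
\Tr\bigl(\E^{A_1/2}\E^{A_2}\E^{A_1/2}\bigr)^n\ge\Tr\E^{n(A_1+A_2)}
\]
(see \cite{Araki}). Apply it on $\sF_N$ with $A_1=-\eps(\oa^\dagger|\cE_1\oa)$ and $A_2=-\eps\oQ(U)$. Since the trace of a power is monotone on positive matrices,
\[
\Tr\oP_N\oT^n\ge\E^{n\kappa^2\eps^2|X|/32}\,\Tr\oP_N\E^{-n\eps\oH}.
\]
For the grand-canonical bound, take $n=\ell$ and sum over $N$. For the canonical bound, take $n=\ell+1$ and use \eqref{ends}.
\end{proof}

\subsection{Interactions of positive type}

\begin{proof}[Proof of Theorem \ref{dichotomy}(a)]
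Only \eqref{super} has to be checked, and the argument is classical (cf.\ \cite{Ruelle}). Choose $b\in(0,\pi]$ such that $\hat v\ge\frac12\hat v(0)$ on $[-b,b]^d$. Let $k$ be the function on $\bZ^d$ with $\hat k(p)=\prod_i(1-|p_i|/b)_+$. It is nonnegative and summable, and $k(0)=(b/2\pi)^d$. On every torus, $v\ge\frac12\hat v(0)k$ as operators, and $(\rho|k\rho)\ge k(0)\|\rho\|^2$ for $\rho\ge0$. Thus (H) holds with $J=|v|$ and $\kappa=\frac12\hat v(0)k(0)$, and Theorem \ref{main}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}(b)]
In this proof, $C$ depends only on $M$, $v$ and $\varrho$. Let $E_0$ be the bottom of the spectrum of $\cE$ on $\bZ^d$, attained by the plane wave $\E^{\I p_0x}$. Then $\oH\ge E_0N$ on $\sF_N$, and \eqref{dim} gives
\begin{equation}\label{flower}
\liminf_{L\to\infty}f\ge\varrho E_0-\beta^{-1}(1+\varrho)\ln2 .
\end{equation}

An upper bound for $f_\ell$ comes from a droplet state. Fix $\theta,\eta\in(0,1)$. Let $\Lambda\subset X$ be a cube of side $\lfloor\theta L\rfloor$, and let $\varphi=|\Lambda|^{-1/2}\E^{\I p_0x}1_\Lambda$. Write $\|\rho\|_v^2=(\rho|v\rho)$, which defines a seminorm. Since $\hat v(0)=0$, $v$ annihilates constants. By summability, as $L\to\infty$ at fixed $\theta$,
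\begin{equation}\label{folner}
(\bar\varphi|\cE\varphi)\to E_0,\qquad v_{00}\to v(0),\qquad\|1_\Lambda\|_v^2=\|1_{\Lambda^c}\|_v^2=o(|X|).
\end{equation}
Let $\lambda$ be the largest eigenvalue of $\oT$ on $\sF_N$, and let $\omega$ be the Husimi measure of $\varphi^{\otimes N}$. The trial vector $\Gamma(K^{-1/2})\varphi^{\otimes N}$ gives
\begin{equation}\label{toplower}
\ln\lambda\ge\ln\frac{\omega(\E^{-\eps U})}{(\bar\varphi|K^{-1}\varphi)^N}\ge\ln\omega(\E^{-\eps U})-\eps N(\bar\varphi|\cE_1\varphi)-C\eps^2N .
\end{equation}

Under $\omega$, $a=\zeta\varphi+\xi+\xi'$ with independent $\zeta$, $\xi$, $\xi'$. Here $\zeta\in\bC$ has density $|\zeta|^{2N}\E^{-|\zeta|^2}/N!$, and $\xi$ and $\xi'$ are standard complex Gaussian vectors in $\bC^\Lambda\cap\varphi^\perp$ and in $\bC^{\Lambda^c}$. Let $\omega'$ be the law of $\zeta\varphi+\sqrt\eta\,\xi+\xi'$. Then
\[
S(\omega'|\omega)=(|\Lambda|-1)(\eta-1-\ln\eta)\le\theta^d|X|\ln(1/\eta).
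\]
Under $\omega'$,
\[
|a|^2=\frac{|\zeta|^2}{|\Lambda|}1_\Lambda+\Bigl(2\sqrt\eta\,\operatorname{Re}\bigl(\overline{\zeta\varphi}\,\xi\bigr)+\eta|\xi|^2\Bigr)+|\xi'|^2 .
\]
Consider the expectation of $\|\cdot\|_v^2$ for each of the three terms. For the first it is $(N+1)(N+2)|\Lambda|^{-2}\|1_\Lambda\|_v^2=o(|X|)$. For the second it is at most $C\eta|X|$, because $\|\cdot\|_v\le C\|\cdot\|$. For the third it is $v_{00}|\Lambda^c|+\|1_{\Lambda^c}\|_v^2$. By the triangle inequality and \eqref{folner},
\[
\omega'\bigl(\||a|^2\|_v^2\bigr)\le v_{00}|\Lambda^c|+C\sqrt\eta\,|X|+o(|X|).
\]
The covariance of $a$ under $\omega'$ is $(N+1-\eta)|\varphi\rangle\langle\varphi|+\eta1_\Lambda+1_{\Lambda^c}$. Therefore
\[
\omega'(\|a\|^2)\ge N+|\Lambda^c|,\qquad\omega'\bigl((\bar a|\cE_2a)\bigr)-\tr\cE_2\le N(\bar\varphi|\cE_2\varphi)+C|\Lambda| .
\]
Since $v$ annihilates constants, the first term of \eqref{Udef} equals $\frac12\||a|^2\|_v^2$. Altogether,
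\[
\omega'(U)\le N(\bar\varphi|\cE_2\varphi)-\tfrac12v_{00}N+C(\sqrt\eta+\theta^d)|X|+o(|X|).
\]

Insert these bounds in \eqref{gibbs} and \eqref{toplower}. At fixed $\eps$, let $L\to\infty$, then $\theta\to0$, then $\eta\to0$. The result is
\[
\liminf_{L\to\infty}\frac{\ln\lambda}{\eps|X|}\ge-\varrho\bigl(E_0-\tfrac12v(0)\bigr)-C\eps .
\]
By Lemma \ref{transfer}, $\fZ_c\ge\E^{-C\eps N}\lambda^{\ell+1}$. Hence
\[
\limsup_{\ell\to\infty}\;\limsup_{L\to\infty}f_\ell\le\varrho\bigl(E_0-\tfrac12v(0)\bigr).
\]
Together with \eqref{flower}, this proves the inequality. Finally, $v(0)$ is the mean value of $\hat v$, so it is positive. At fixed $L$, on the other hand, $f_\ell\to f$ by Theorem \ref{main}(a).
\end{proof}

The mechanism can be read off from the proof. The term $-\frac12v(0)\|a\|^2$ in $U$ compensates the fluctuations of $|a|^2$ in a coherent state. In a sufficiently dense droplet, the discretized model suppresses these fluctuations at a negligible cost per particle, and the compensating term is left over.

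\section{Conclusion and Outlook}

For superstable interactions, the discrete-time integral approximates the free energy density to order $\eps$ in all volumes at once, so an analysis at small fixed $\eps$ gives information about the quantum system itself. For instance, let $\oO$ be the occupation number of the zero mode. Suppose that $\liminf_{L\to\infty}|X|^{-1}\Tr\sigma_\ell\oO\ge c_0>0$ along a sequence $\ell\to\infty$. By \eqref{obs}, the Gibbs state of $\oH-t\oO$ then has condensate density at least $c_0$ for every $t>0$.

The geometry of the torus was used only in Lemma \ref{boxes}. If $v_{xy}\ge0$ and $v_{xx}\ge\kappa$, that lemma holds trivially with $B_z=\{z\}$. For such interactions, Theorems \ref{main}, \ref{rate} and \ref{states} hold on any finite set $X$, with $J$ replaced by a bound on $\|v\|_*$.

Some questions are not settled here. Theorem \ref{states} controls spatial averages of equal-time observables, but not correlations at unequal times or their decay. The lower bound of Theorem \ref{rate} is proven only for the exponential form of the kinetic term. The necessity of superstability is proven only for interactions of positive type.

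\appendix

\section{Kernel Estimates}\label{kernelapp}

\begin{lemma}\label{kernels}
{\rm(a)} If $p=\cO_k(1)$ and $\|A-1\|_*\le C\eps$, then $p(Aa)-p(a)=\cO_k(\eps)$.

{\rm(b)} If $p,q=\cO_4(1)$, then
\begin{gather*}
\sum_x\partial_xp\,\bar\partial_xq=\cO_6(1),\qquad\sum_{x,y}\partial_x\partial_yp\;\bar\partial_x\bar\partial_yq=\cO_4(1),\\
\sum_{x,y}\partial_x\partial_yp\;\bar\partial_xq\,\bar\partial_yq=\cO_8(1).
\end{gather*}

{\rm(c)} Let $p=\cO_k(t)$, and let $a'$, $c$, $r$ be defined as in \eqref{split} with $B=B_z$. Then
\[
\sum_z\bE\bigl[r(c)(p(a)-p(a'))\bigr]=\cO_{k+4}(t),
\]
and this differs by $\cO_{k+3}(t)$ from the same sum with $\xi$ set to zero.
\end{lemma}

\begin{proof}
Suppose that two kernels are multiplied and that an argument of the first is identified with an argument of the second. The norm of the result is at most the product of the norms. To see this, fix one argument and sum first over the free arguments of the other kernel. Identifying further arguments, or summing over some of them, does not increase the norm. Summing over all of them gives at most $|X|$ times the norm.

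These rules give (b) directly. They give (a) after expanding in $A-1$.

In (c), a monomial of $p$ contributes only if one of its arguments $x_i$ lies in $B_z$. Insert \eqref{split}, expand, and take the Gaussian expectation. Each resulting term comes from a product $|a_x|^4a^\#_{x_1}\cdots a^\#_{x_n}$ with $x\in B_z$, by deleting the fields that were replaced by $\xi$ and multiplying by a bounded factor. After summation over $z$, its coefficient is bounded by
\[
C\sum_iD(x,x_i)\,|g(x_1,\dots,x_n)|,\qquad D(x,y)=\#\{z:\ x,y\in B_z\}.
\]
Since $\|D\|_*\le R^{2d}$, the rules above apply. Every term that involved $\xi$ has lost at least one field, and so has degree at most $k+3$.
\end{proof}

\section{Localization of the Interaction}\label{boxapp}

The averaging over boxes used here is in the spirit of \cite{Ruelle}, and of Sj\"ostrand's localization argument for summable kernels \cite{Sj}.

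\begin{proof}[Proof of Lemma \ref{boxes}]
Let $\delta(R)=\sum_uJ(u)\min\{1,|u|_1/R\}$. By dominated convergence, $\delta(R)\to0$ as $R\to\infty$. Choose $R_0$ such that $2^{d-1}\delta(R_0)\le\kappa/8$.

Set $s_z=\sum_{x\in B_z}\rho_x^2$ and $I_z=(\rho1_{B_z}|v\,\rho1_{X\setminus B_z})$. By \eqref{super},
\[
V(\rho)-V(\rho^z)=\tfrac38(\rho1_{B_z}|v\,\rho1_{B_z})+\tfrac12I_z\ge\tfrac38\kappa s_z-\tfrac12|I_z| .
\]
Since $\sum_zs_z^2\ge\sum_x\rho_x^4$, it suffices to show that
\begin{equation}\label{goal}
\sum_zs_z|I_z|\le\frac\kappa4\sum_zs_z^2 .
\end{equation}
If $L\le R_0$, then $B_z=X$ and $I_z=0$. So let $R=R_0<L$, and regard $\rho$ and $s$ as periodic functions on $\bZ^d$.

Let $D=\{0,\dots,R-1\}^d$. For $w\in D$, the cube $z+w+D$ is covered by the cubes $z+Re+D$ with $e\in\{0,1\}^d$. Thus $s_{z+w}\le\sum_es_{z+Re}$. For every $t\in\bZ^d$, it follows that
\begin{equation}\label{avg}
\sum_zs_z\rho_{z+t}^2=R^{-d}\sum_z\sum_{w\in D}s_{z+w}\rho^2_{z+w+t}\le R^{-d}\sum_e\sum_zs_{z+Re}\,s_{z+t}\le\frac{2^d}{R^d}\sum_zs_z^2 .
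\end{equation}
The set $D_u=\{t\in D:\ t+u\notin D\}$ has at most $R^d\min\{1,|u|_1/R\}$ elements. By (H),
\[
|I_z|\le\frac12\sum_uJ(u)\sum_{t\in D_u}\bigl(\rho_{z+t}^2+\rho_{z+t+u}^2\bigr).
\]
Multiply by $s_z$, sum over $z$ and apply \eqref{avg}. This gives $\sum_zs_z|I_z|\le2^d\delta(R)\sum_zs_z^2$, which implies \eqref{goal}.
\end{proof}

\end{document}
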